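\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\al}{\alpha}
\newcommand{\eE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dimension-free inequalities for sticky-reflecting diffusion]{Dimension-free functional inequalities for convex boundaries and sticky-reflecting Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
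We determine, up to universal factors, the Poincar\'e and logarithmic Sobolev constants of Brownian motion with sticky-reflecting boundary diffusion, when the manifold and its convex boundary have nonnegative Ricci curvature. The estimates are two-sided and uniform in the dimension and in the stickiness. The main step is to show that the boundary inherits both inequalities from the interior. In particular, the surface of every convex body has the same spectral gap and logarithmic Sobolev constant as the body, up to universal factors, so that Kannan--Lov\'asz--Simonovits bounds hold on convex hypersurfaces. Without boundary diffusion a factor of the order of the dimension can be lost.
\end{abstract}

\maketitle

\section{Introduction and description of main results}

Throughout, $\Om$ is a compact connected Riemannian manifold of dimension $d\ge2$ whose boundary $\dOm$ is smooth and connected. Write $N$ for the outer unit normal, $\Pi=\nabla N$ for the second fundamental form, and $\nabla^\tau$, $\Delta^\tau$ for the gradient and Laplacian of $\dOm$. Let $\mu$ and $\sigma$ be the normalised volume measures of $\Om$ and $\dOm$. For $\al\in(0,1)$ put
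\[
\theta=\frac{|\Om|}{|\dOm|},\qquad \lambda_\al=\al\mu+(1-\al)\sigma,\qquad \gamma=\frac{\al}{(1-\al)\theta}.
\]
Brownian motion with sticky-reflecting boundary diffusion \cite{GV} is generated by $\Delta$ in the interior and by $\beta\Delta^\tau-\gamma\,\partial_N$ on the boundary. We take $\beta=1$, except in Section~\ref{sec:pure}. The process is reversible for $\lambda_\al$, with Dirichlet form
\[
\eE_\al=\al\eE_\Om+(1-\al)\eE_\dOm,\qquad \eE_\Om(f)=\mu(|\nabla f|^2),\qquad \eE_\dOm(f)=\sigma(|\nabla^\tau f|^2).
\]
Its rate of convergence is measured by the best constants in
\[
\Var_{\lambda_\al}(f)\le C_\al\,\eE_\al(f),\qquad \Ent_{\lambda_\al}(f^2)\le L_\al\,\eE_\al(f),\qquad f\in C^1(\Om).
\]
Let $C_\Om,L_\Om$ and $C_\dOm,L_\dOm$ be the corresponding constants of $(\mu,\eE_\Om)$ and $(\sigma,\eE_\dOm)$. Let $D_\Om$ be the inverse of the first Dirichlet eigenvalue of $\Om$.

\smallskip
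The problem of estimating $C_\al$ was posed by Konarovskyi, Marx and von Renesse \cite{KMR}, who treated strictly positive curvature. Bormann, von Renesse and Wang \cite{BRW} obtained upper bounds for $C_\al$ and $L_\al$ under two-sided curvature bounds. Their estimates take $C_\dOm$ and $L_\dOm$ as inputs. They also depend on the dimension and on upper bounds for $\Pi$ and the sectional curvature, and the bound for $L_\al$ diverges as $\al\to0$. Since the model is motivated by particle systems, one wants estimates that do not deteriorate with the dimension. The obstacle, pointed out in \cite{BRW}, is that $\lambda_\al$ satisfies no lower curvature bound, however well curved $\Om$ and $\dOm$ are.

\smallskip
We solve the problem, up to universal factors, under the assumption
\begin{equation}\label{H}
\Ric_\Om\ge0,\qquad \Pi\ge0,\qquad \Ric_\dOm\ge0. \tag{H}
\end{equation}
By the Gauss equation, \eqref{H} holds whenever $\Om$ has nonnegative sectional curvature and convex boundary. We write $a\lesssim b$ if $a\le cb$ with a \emph{numerical} constant $c$, independent of $\Om$, $d$ and $\al$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

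\begin{theorem}\label{thm:P}
Under \eqref{H}, for all $\al\in(0,1)$,
\[
C_\al\asymp C_\Om\asymp C_\dOm+\theta^2 .
\]
\end{theorem}

\begin{theorem}\label{thm:L}
Under \eqref{H} we have $L_\dOm\lesssim L_\Om$, and for all $\al\in(0,1)$,
\[
L_\al\asymp L_\Om+D_\Om\log\frac1\al .
\]
\end{theorem}

Thus stickiness never changes the order of the spectral gap. The constant $L_\al$ does diverge as $\al\to0$, at a rate given by the Dirichlet eigenvalue.

The central inequalities are $C_\dOm\lesssim C_\Om$ and $L_\dOm\lesssim L_\Om$. To our knowledge they are new even in Euclidean space, where they can also be reversed.

\begin{corollary}\label{cor:convex}
For every convex body $\Om\subset\R^d$, $d\ge2$, smooth or not,
\[
C_\dOm\asymp C_\Om\qquad\text{and}\qquad L_\dOm\asymp L_\Om .
\]
\end{corollary}

The Kannan--Lov\'asz--Simonovits conjecture \cite{KLS} is the statement $C_\Om\lesssim\|\Cov(\mu)\|_{\rm op}$ for convex bodies. By Corollary~\ref{cor:convex} it is equivalent to the same bound for the Laplace--Beltrami operator of the surface, and every estimate towards it transfers. For instance, Klartag's theorem \cite{Kl} gives
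\[
\|\Cov(\mu)\|_{\rm op}\lesssim C_\dOm\lesssim \log d\;\|\Cov(\mu)\|_{\rm op}.
\]
The dimension-free logarithmic Sobolev inequality for subgaussian log-concave measures in the recent preprint \cite{OA} transfers in the same way. Neither result is used below.

\smallskip
Earlier bounds for the spectral gap of a convex boundary are due to Choi and Wang \cite{CW}, Xia \cite{X}, and Kolesnikov and Milman \cite{KM2}. They rely on strict positivity of $\Ric_\Om$ or $\Pi$, and say nothing about a body with flat faces. For convex bodies, bounds in the opposite direction, of $C_\Om$ by boundary quantities, were found in \cite{KM1}. Proposition~\ref{prop:converse} is a Riemannian counterpart of these.

\smallskip
The proof has two parts. In Section~\ref{sec:P} we show by Reilly's formula, which is also the tool of \cite{KMR,KM2}, that $\sigma$ is close to $\mu$ with respect to the distance of $\Om$. This does not control $C_\dOm$, because points that are close in $\Om$ may be far apart in $\dOm$. In Section~\ref{sec:BI} we attach a half-infinite cylinder to $\dOm$. Inside the cylinder Brownian motion follows the intrinsic geometry of $\dOm$, while Wang's Harnack inequality \cite{W} may be applied along the shortcuts through $\Om$. This turns extrinsic concentration into intrinsic isoperimetry. We do not optimise the numerical constants, and we do not treat negative curvature.

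\section{Poincar\'e Inequality}\label{sec:P}

For a probability measure $\nu$ on $\Om$, let $S(\nu)$ and $\Theta(\nu)$ be the best constants such that
\[
\Var_\nu(F)\le S(\nu),\qquad \nu\big(e^{(F-\nu(F))^2/\Theta(\nu)}\big)\le2
\]
for every $F$ that is $1$-Lipschitz for the distance $d_\Om$ of $\Om$. If each such $F$ satisfies $\nu(|F-m|>r)\lesssim e^{-r^2/\ell}$ for some $m=m(F)$ and all $r>0$, then $\Theta(\nu)\lesssim\ell$.

A logarithmic Sobolev inequality with constant $L$ implies a Poincar\'e inequality with constant $L/2$. It also implies Herbst's estimates
\begin{equation}\label{eq:herbst}
\nu\big(e^{t(F-\nu(F))}\big)\le e^{Lt^2/4},\qquad \nu(|F-\nu(F)|>r)\le2e^{-r^2/L},
\end{equation}
see \cite[Chapter 5]{BGL}. In particular $S(\sigma)\le C_\dOm$ and $\Theta(\sigma)\lesssim L_\dOm$.

\smallskip
\emph{Until the proof of Theorem~\ref{thm:P} we assume only $\Ric_\Om\ge0$ and $\Pi\ge0$.} We use three known consequences. The first consists of the theorems of E.~Milman \cite{M1,M2}:
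\begin{equation}\label{eq:milman}
C_\Om\asymp S(\mu),\qquad L_\Om\asymp\Theta(\mu).
\end{equation}

The second comes from Reilly's formula \cite{R},
\begin{align*}
&\int_\Om\big((\Delta w)^2-|\nabla^2w|^2-\Ric(\nabla w,\nabla w)\big)\\
&\qquad=\int_\dOm\big((\tr\Pi)(\partial_Nw)^2+2\,\partial_Nw\,\Delta^\tau w+\Pi(\nabla^\tau w,\nabla^\tau w)\big).
\end{align*}
If $\partial_Nw$ is constant, the middle boundary term integrates to zero. Hence
\begin{equation}\label{eq:reilly}
\|\nabla^2w\|_2\le\|\Delta w\|_2\qquad\text{whenever $\partial_Nw$ is constant},
\end{equation}
where $\|\cdot\|_2$ is the norm of $L^2(\mu)$.

For the third, let $\rho$ be the distance to $\dOm$ and $\pi$ the nearest point map onto $\dOm$, defined almost everywhere. Along the geodesics $c_y(s)=\exp_y(-sN)$ we have
\[
\mu(G)=\frac1\theta\int_\dOm\int_0^\infty G(c_y(s))\,J(y,s)\,ds\,\sigma(dy),
\]
where $J(y,0)=1$ and $J=0$ beyond the cut point. By Heintze--Karcher comparison \cite{HK}, $J(y,\cdot)$ is nonincreasing. So the law of $\rho$ under $\mu$ has density at most $1/\theta$, and for $G\ge0$ on $\dOm$ and $K>0$,
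\begin{equation}\label{eq:layer}
\Var_\mu(\rho)\ge\frac{\theta^2}{12},\qquad \mu\big((G\circ\pi)\1_{\{\rho\le K\theta\}}\big)\le K\sigma(G).
\end{equation}
A nonincreasing weight is a mixture of indicators of intervals $[0,R]$. Hardy's inequality on these intervals gives
\begin{equation}\label{eq:hardy}
\|a/\rho\|_2\le2\|\partial_sa\|_2
\end{equation}
for every $a$ that is $C^1$ along the geodesics $c_y$ and vanishes at $s=0$.

\smallskip
We begin with the interaction between boundary and interior. In the notation of \cite{KMR,BRW}, the next result says that $K_1=49\,C_\Om$ and $K_2=0$ are admissible.

\begin{proposition}\label{prop:K1}
Every Lipschitz function $f$ on $\Om$ satisfies
\begin{equation}\label{eq:K1}
|\sigma(f)-\mu(f)|\le7\sqrt{C_\Om\eE_\Om(f)},\qquad \sigma\big(|f-\mu(f)|\big)\le8\sqrt{C_\Om\eE_\Om(f)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ solve $\Delta U=1$ and $\partial_NU=\theta$, with $\mu(U)=0$. Green's formula gives
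\begin{equation}\label{eq:green}
\sigma(f)-\mu(f)=\mu(\nabla f\cdot\nabla U).
\end{equation}
Put $G=|\nabla U|$, $n=\|G\|_2$ and $\psi=\sqrt{C_\Om}$. Since $|\nabla G|\le|\nabla^2U|$, the Poincar\'e inequality and \eqref{eq:reilly} give
\[
\|G-\mu(G)\|_2\le\psi,\qquad \|U\|_2\le\psi n .
\]
So the set $E=\{|U|\ge2\psi n\}$ has $\mu(E)\le1/4$, and
\[
\|G\1_E\|_2\le\mu(G)\sqrt{\mu(E)}+\psi\le n/2+\psi .
\]
Apply \eqref{eq:green} to the truncation of $U$ at the levels $\pm2\psi n$. This yields $\mu(G^2\1_{E^c})\le4\psi n$. Therefore
\[
n^2\le4\psi n+(n/2+\psi)^2,
\]
which forces $n\le7\psi$. The first inequality now follows from \eqref{eq:green}. For the second, apply the first to $|f-\mu(f)|$ and use the Poincar\'e inequality.
\end{proof}

Next we show that most of the volume lies within a distance of order $\theta$ from the boundary.

\begin{lemma}\label{lem:depth}
For all $K>0$ we have $\mu(\rho>K\theta)\le7K^{-1/2}$. Consequently, for every $1$-Lipschitz $F$, every $m\in\R$ and all $r,K>0$,
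\begin{equation}\label{eq:transfer}
\mu(|F-m|>2r)\le\mu(\rho>r)+7K^{-1/2}+K\sigma(|F-m|>r).
\end{equation}
\end{lemma}

\begin{proof}
Given $\varphi\in C^\infty(\Om)$, solve $\Delta w=\varphi$ with $\partial_Nw=\theta\mu(\varphi)$. The function $a=\nabla w\cdot\nabla\rho+\theta\mu(\varphi)$ vanishes on $\dOm$, and $\partial_sa=\nabla^2w(\nabla\rho,\nabla\rho)$. By \eqref{eq:hardy} and \eqref{eq:reilly}, $\|a/\rho\|_2\le2\|\varphi\|_2$. For $h\in C^1([0,\infty))$, Green's formula reads
\[
\mu\big(h(\rho)\varphi\big)=\big[h(0)+\theta\mu(h'(\rho))\big]\mu(\varphi)-\mu\big(h'(\rho)\,a\big).
\]
Since $\varphi$ is arbitrary, duality gives
\[
\big\|h(\rho)-h(0)-\theta\mu(h'(\rho))\big\|_2\le2\|\rho\,h'(\rho)\|_2 .
\]
Take $h(s)=(1+s/\theta)^{1/4}$. Then $0\le\theta h'\le1/4$ and $sh'(s)\le h(s)/4$. Hence $\|h(\rho)\|_2\le\frac54+\frac12\|h(\rho)\|_2$, that is,
\[
\mu\big((1+\rho/\theta)^{1/2}\big)\le25/4 .
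\]
Markov's inequality proves the first claim.

If $|F(x)-m|>2r$ and $\rho(x)\le r$, then $|F(\pi x)-m|>r$. Splitting according to whether $\rho\le K\theta$ and using \eqref{eq:layer} gives \eqref{eq:transfer}.
\end{proof}

\begin{proposition}\label{prop:converse}
We have $C_\Om\lesssim S(\sigma)+\theta^2$.
\end{proposition}

\begin{proof}
Let $F$ be $1$-Lipschitz with $\mu(F)=0$. Let $K\ge1$ and $r=K(\sqrt{S(\sigma)}+\theta)$. Lemma~\ref{lem:depth} and Chebyshev's inequality give
\[
\mu(|F-\sigma(F)|>2r)\le\delta:=15K^{-1/2}.
\]
The Poincar\'e inequality for $F$ and $F^2$ gives $\mu(F^2)\le C_\Om$ and $\mu(F^4)\le5C_\Om^2$. So two independent copies $F,F'$ satisfy $\mathbb E(F-F')^4\le16C_\Om^2$. Moreover $|F-F'|\le4r$ outside an event of probability at most $2\delta$. Thus
\[
2\Var_\mu(F)=\mathbb E(F-F')^2\le16r^2+4\sqrt{2\delta}\,C_\Om .
\]
Take the supremum over $F$ and use \eqref{eq:milman}. If $K$ is a large enough numerical constant, the last term can be absorbed.
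\end{proof}

The remaining ingredient is $C_\dOm\lesssim C_\Om$. It is proved in Proposition~\ref{prop:main} below, independently of Theorems~\ref{thm:P} and \ref{thm:L}.

\begin{proof}[Proof of Theorem~\ref{thm:P}]
By \eqref{eq:layer}, $\theta^2\le12C_\Om$. Together with Propositions~\ref{prop:converse} and \ref{prop:main} this gives $C_\Om\asymp C_\dOm+\theta^2$.

As in \cite{KMR,BRW}, we use the decomposition
\begin{equation}\label{eq:var}
\Var_{\lambda_\al}(f)=\al\Var_\mu(f)+(1-\al)\Var_\sigma(f)+\al(1-\al)\big(\mu(f)-\sigma(f)\big)^2 .
\end{equation}
With \eqref{eq:K1} it yields $C_\al\le\max(50C_\Om,C_\dOm)\lesssim C_\Om$.

For the lower bound, apply \eqref{eq:var} to $1$-Lipschitz functions. This gives
\[
\al S(\mu)\le C_\al,\qquad (1-\al)S(\sigma)\le C_\al .
\]
For $f=\rho$ we have $\eE_\al(\rho)=\al$, so $\theta^2/12\le\Var_\mu(\rho)\le C_\al$. Now $C_\Om\lesssim C_\al$ follows from \eqref{eq:milman} if $\al\ge1/2$, and from Proposition~\ref{prop:converse} if $\al\le1/2$.
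\end{proof}

\subsection{Examples}\label{sec:exP}
The term $\theta^2$ cannot be dropped. A cylinder of radius one and length $\ell\ge1$, closed at one end by a smooth convex cap, has $C_\dOm=1$ and $C_\Om\asymp\theta^2\asymp\ell^2$.

For a smooth convex body in $\R^d$ it can be dropped. Let $b$ be the barycentre of $\sigma$. The divergence theorem gives $\sigma((x-b)\cdot N)=d\theta$. Hence $d^2\theta^2\le\sigma(|x-b|^2)\le d\,S(\sigma)$, and by Proposition~\ref{prop:converse},
\begin{equation}\label{eq:euclid}
d\theta^2\le S(\sigma),\qquad C_\Om\lesssim S(\sigma).
\end{equation}

\section{Purely sticky reflection case ($\beta=0$)}\label{sec:pure}

Without boundary diffusion the Dirichlet form is $\al\eE_\Om$ on $L^2(\lambda_\al)$. Let $\hat P_t$ be its semigroup and $\hat C_\al$ its Poincar\'e constant. Let $K_{\dOm,\Om}$ be the best constant in $\Var_\sigma(f)\le K_{\dOm,\Om}\,\eE_\Om(f)$, so that $\theta/K_{\dOm,\Om}$ is the first nontrivial Steklov eigenvalue. By \eqref{eq:var},
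\[
\hat C_\al\ge\frac{1-\al}{\al}K_{\dOm,\Om}.
\]
The next result shows that Theorem~\ref{thm:P} fails for $\beta=0$, although bounded observables still relax at a dimension-free rate.

\begin{proposition}
\textup{(1)} If $\Ric_\Om\ge0$ and $\Pi\ge0$, then $\Var_{\lambda_\al}(\hat P_tf)\le32C_\Om/(\al t)$ for all $t>0$ and all measurable $f:\Om\to[0,1]$.

\textup{(2)} For $d\ge4$, the supremum of $K_{\dOm,\Om}/C_\Om$ over smooth convex bodies in $\R^d$ is of order $d$.
\end{proposition}

\begin{proof}
(1) Let $f_t=\hat P_tf$ and $V(t)=\Var_{\lambda_\al}(f_t)$. Since $0\le f_t\le1$, inequality \eqref{eq:K1}, extended to $H^1(\Om)$ by density, gives
\[
V(t)\le\lambda_\al(|f_t-\mu(f_t)|)\le8\sqrt{C_\Om\eE_\Om(f_t)} .
\]
Hence $V'=-2\al\eE_\Om(f_t)\le-\al V^2/(32C_\Om)$, and the claim follows by integration.

(2) The upper bound is the argument of Kuttler and Sigillito \cite{KS}. Place the origin at the centre of a largest inscribed ball. Its radius is at least $\theta$ by \eqref{eq:layer}, so $x\cdot N\ge\theta$ on $\dOm$. If $\mu(f)=0$, the divergence theorem gives
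\[
\sigma(f^2)\le d\,\mu(f^2)+2\mu(f\,x\cdot\nabla f)\le\big(dC_\Om+2\operatorname{diam}(\Om)\sqrt{C_\Om}\big)\eE_\Om(f).
\]
By \cite{KLS}, $\operatorname{diam}(\Om)\lesssim d\,\|\Cov(\mu)\|_{\rm op}^{1/2}\le d\sqrt{C_\Om}$. So $K_{\dOm,\Om}\lesssim dC_\Om$.

For the lower bound let $\varepsilon\le1$ and
\[
\Om=\Big\{(y,w,z)\in[0,d]\times\R^{d-2}\times\R:\ |w|\le1-\frac y{2d},\ \ 0\le z\le\varepsilon\Big(1-\frac yd\Big)\Big\}.
\]
Put $q(y)=(1-y/(2d))^{d-2}$, so that $1/4\le-q'/q\le1$ on $[0,d]$. Under $\mu$ the coordinate $y$ has density proportional to $(1-y/d)q(y)$. The bound $C_\Om\lesssim\tr\Cov(\mu)$ of \cite{KLS} therefore gives $C_\Om\lesssim1$.

As $\varepsilon\to0$, the law of $y$ under $\sigma$ converges to the density proportional to $q$. For small $\varepsilon$, the function $f=(y-d+1)_+$ thus has
\[
\Var_\sigma(f)\gtrsim q(d),\qquad \eE_\Om(f)\lesssim q(d)/d .
\]
All these bounds persist for sufficiently close smooth convex approximations of $\Om$.
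\end{proof}

\section{Logarithmic Sobolev Inequality}\label{sec:L}

The inequality $L_\dOm\lesssim L_\Om$ is part of Proposition~\ref{prop:main}. The rest of Theorem~\ref{thm:L} is contained in the next two propositions.

We use a standard consequence of the entropy inequality. Suppose $(\nu,\eE)$ has logarithmic Sobolev constant $L$ and $\nu(E)\le\delta<1$. Testing the entropy against $\log(1/\delta)\1_E$ gives
\begin{equation}\label{eq:small}
\nu(g^2\1_E)\le\frac{L\,\eE(g)+\nu(g^2)}{\log(1/\delta)} .
\end{equation}

\begin{proposition}
Under \eqref{H}, $L_\al\lesssim L_\Om+D_\Om\log(1/\al)$.
\end{proposition}

\begin{proof}
Let $p=\min(\al,1-\al)$. The decomposition of the entropy of a mixture and the two-point logarithmic Sobolev inequality \cite[Section 4]{CM} give
\[
\Ent_{\lambda_\al}(f^2)\lesssim\al\Ent_\mu(f^2)+(1-\al)\Ent_\sigma(f^2)+p\log\tfrac1p\,\big(\|f\|_{L^2(\mu)}-\|f\|_{L^2(\sigma)}\big)^2 .
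\]
By Proposition~\ref{prop:main}, the constants $C_\Om$, $C_\dOm$ and $L_\dOm$ are all $\lesssim L_\Om$. So the first two terms are $\lesssim L_\Om\eE_\al(f)$. By the triangle inequality, it remains to find a constant $m$ such that $g=f-m$ satisfies
\begin{equation}\label{eq:goal}
p\log\tfrac1p\,\big(\mu(g^2)+\sigma(g^2)\big)\lesssim\big(L_\Om+D_\Om\log\tfrac1\al\big)\eE_\al(f).
\end{equation}
Let $p_0=e^{-48}$. If $p\ge p_0$, take $m=\mu(f)$. Then \eqref{eq:goal} follows from \eqref{eq:K1} and the two Poincar\'e inequalities.

\smallskip
\emph{Case $p=1-\al<p_0$.} Take $m=\mu(f)$, so that $\mu(g^2)\le C_\Om\eE_\Om(f)$. The set $\{|g|>p^{-1/4}\sigma(|g|)\}$ has $\sigma$-measure at most $p^{1/4}$. By \eqref{eq:small},
\[
\sigma(g^2)\le p^{-1/2}\sigma(|g|)^2+\frac{4\big(L_\dOm\eE_\dOm(f)+\sigma(g^2)\big)}{\log(1/p)} .
\]
Absorbing $\sigma(g^2)$ and using \eqref{eq:K1}, we obtain
\[
\sigma(g^2)\lesssim p^{-1/2}C_\Om\eE_\Om(f)+\frac{L_\dOm\eE_\dOm(f)}{\log(1/p)} .
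\]
This proves \eqref{eq:goal}, since $\sqrt p\log(1/p)\le1$.

\smallskip
\emph{Case $p=\al<p_0$.} Take $m=\sigma(f)$, so that $\sigma(g^2)\le C_\dOm\eE_\dOm(f)$. Put $s=\sqrt{D_\Om}$ and $K=\al^{-1/2}$. The function $g\min(\rho/s,1)$ vanishes on $\dOm$. Applying the definition of $D_\Om$ to it gives
\[
\mu(g^2)\le3\mu\big(g^2\1_{\{\rho\le s\}}\big)+2D_\Om\eE_\Om(f).
\]
By \eqref{eq:layer}, and by \eqref{eq:hardy} with $a=g-g\circ\pi$,
\[
\mu\big(g^2\1_{\{\rho\le\min(s,K\theta)\}}\big)\le2K\sigma(g^2)+8D_\Om\eE_\Om(f).
\]
By Lemma~\ref{lem:depth}, $\mu(\rho>K\theta)\le7\al^{1/4}\le\al^{1/8}$. So \eqref{eq:small} gives
\[
\mu\big(g^2\1_{\{\rho>K\theta\}}\big)\le\frac{8\big(L_\Om\eE_\Om(f)+\mu(g^2)\big)}{\log(1/\al)} .
\]
Since $24/\log(1/\al)\le1/2$, the three estimates combine to
\[
\mu(g^2)\lesssim\al^{-1/2}C_\dOm\eE_\dOm(f)+\Big(D_\Om+\frac{L_\Om}{\log(1/\al)}\Big)\eE_\Om(f).
\]
Multiplying by $\al\log(1/\al)$ proves \eqref{eq:goal}.
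\end{proof}

\begin{proposition}
We always have $L_\al\ge D_\Om\log(1/\al)$. If $\Ric_\Om\ge0$ and $\Pi\ge0$, then also $L_\al\gtrsim L_\Om$.
\end{proposition}

\begin{proof}
If $f$ vanishes on $\dOm$, then $\eE_\al(f)=\al\eE_\Om(f)$ and
\[
\Ent_{\lambda_\al}(f^2)=\al\Ent_\mu(f^2)+\al\log\tfrac1\al\,\mu(f^2).
\]
This proves the first claim.

For the second, by \eqref{eq:milman} it suffices to show $\Theta(\mu)\lesssim L_\al$. Let $F$ be $1$-Lipschitz, $m=\lambda_\al(F)$ and $u=r^2/L_\al$. By \eqref{eq:herbst},
\[
\mu(|F-m|>2r)\le\frac2\al e^{-4u},\qquad \sigma(|F-m|>r)\le\frac2{1-\al}e^{-u}.
\]
If $\al\ge1/2$ or $u\ge\log(1/\al)$, the first bound is at most $4e^{-3u}$.

Otherwise the first claim gives $D_\Om\le L_\al/u$, that is, $r/\sqrt{D_\Om}\ge u$. The function $\phi=e^{\rho/(2\sqrt{D_\Om})}-1$ vanishes on $\dOm$, so $\|\phi\|_2\le\frac12\|\phi+1\|_2$. Hence $\|\phi+1\|_2\le2$ and $\mu(\rho>r)\le4e^{-u}$. Now \eqref{eq:transfer} with $K=e^{u/2}$ gives
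\[
\mu(|F-m|>2r)\le15e^{-u/4}.
\]
This bound therefore holds in all cases, and $\Theta(\mu)\lesssim L_\al$.
\end{proof}

\subsection{Example: Convex bodies}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
First let $\Om$ be smooth. By the Brunn--Minkowski inequality, $r\mapsto\mu(\rho>r)^{1/d}$ is concave on its support. Its derivative at $0$ is $-1/(d\theta)$. By \eqref{eq:euclid} and Jensen's inequality, $d\theta^2\le S(\sigma)\le\Theta(\sigma)$. Hence
\[
\mu(\rho>r)\le\Big(1-\frac r{d\theta}\Big)_+^d\le e^{-r^2/(d\theta^2)}\le e^{-u},\qquad u:=\frac{r^2}{\Theta(\sigma)} .
\]
Now \eqref{eq:transfer} with $m=\sigma(F)$ and $K=e^{u/2}$ gives $\Theta(\mu)\lesssim\Theta(\sigma)$. Together with \eqref{eq:milman}, \eqref{eq:euclid} and Proposition~\ref{prop:main}, this shows
\begin{equation}\label{eq:four}
C_\Om\lesssim S(\sigma),\qquad L_\Om\lesssim\Theta(\sigma),\qquad C_\dOm\lesssim S(\mu),\qquad L_\dOm\lesssim\Theta(\mu).
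\end{equation}

For a general convex body, define the constants with test functions in $C^1(\R^d)$ and approximate by smooth bodies in the Hausdorff distance. The measures $\mu$ and the laws of $(x,N(x))$ under $\sigma$ converge weakly \cite[Section 4.2]{Sch}. So the left sides in \eqref{eq:four} are lower semicontinuous. The right sides are continuous by the Arzel\`a--Ascoli theorem. Thus \eqref{eq:four} holds for every convex body. Its right sides are bounded, up to numerical factors, by $C_\dOm$, $L_\dOm$, $C_\Om$ and $L_\Om$ respectively.
\end{proof}

For the unit ball of $\R^d$ we have $C_\dOm\asymp L_\dOm\asymp1/d$ and $D_\Om\asymp1/d^2$. Therefore
\[
C_\al\asymp\frac1d,\qquad L_\al\asymp\frac1d+\frac{\log(1/\al)}{d^2}.
\]
The divergence of $L_\al$ is felt only when $\al$ is exponentially small in $d$.

\section{Boundary-Interior Inequalities}\label{sec:BI}

It remains to bound the constants of the boundary by those of the interior. We assume \eqref{H} throughout this section.

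\subsection{Attaching a Cylinder}
Glue $\dOm\times[0,\infty)$, with the product metric, to $\Om$ along $\dOm$. The result is a complete manifold $X$ without boundary, with a Lipschitz metric $g$. Let $z$ be the coordinate along the cylinder.

The following lemma is a case of Perelman's gluing construction \cite{P}, see also \cite{Ke}. We include a short proof. Collars were used by Wong \cite{Wo} to study the boundary in fixed dimension.

\begin{lemma}\label{lem:glue}
For small $\delta>0$ there are smooth metrics $g_\delta$ on $X$ such that $g_\delta=g$ on $\{z\ge\delta\}$ and $\Ric_{g_\delta}\ge-\kappa_\delta$, where $\kappa_\delta\to0$ and $g_\delta\to g$ uniformly as $\delta\to0$.
\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ may depend on $\Om$. In normal coordinates $g=dz^2+h_z$ for $z>-a$, where $h_z=h_0$ for $z\ge0$ and $\dot h_{0-}=2\Pi$. For any metric of this form, with $A=\dot h/2$,
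\begin{gather*}
\Ric_{ij}=\Ric(h)_{ij}-\tfrac12\ddot h_{ij}+2(A^2)_{ij}-(\tr A)A_{ij},\\
\Ric_{zz}=-\tfrac12\tr\ddot h+|A|^2,\qquad \Ric_{zi}=(\operatorname{div}A-d\tr A)_i .
\end{gather*}
Let $\eta_\delta$ be an even mollifier, supported in $[-\delta,\delta]$ and nonincreasing on $[0,\delta]$. Let $h^\delta=\eta_\delta*h$ be the convolution in $z$, and put $s(z)=\int_z^\infty\eta_\delta$. Monotonicity of $\eta_\delta$ gives $s(1-s)\le\delta\eta_\delta(z)$.

For $|z|\le\delta$ we have, together with tangential derivatives,
\[
h^\delta=h_0+O(\delta),\qquad \dot h^\delta=2s\Pi+O(\delta),\qquad \ddot h^\delta=s\,\ddot h_{0-}-2\eta_\delta\Pi+O(\delta).
\]
Let $\Ric^\pm$ be the one-sided limits of $\Ric_g$ at $z=0$. Both are nonnegative by \eqref{H}. The formulas above give
\[
\Ric(dz^2+h^\delta)=s\Ric^-+(1-s)\Ric^++\eta_\delta B_1-s(1-s)B_2+O(\delta),
\]
where
\[
B_1=\Pi+(\tr_{h^\delta}\Pi)\,dz^2,\qquad B_2=2\Pi^2-(\tr\Pi)\Pi+|\Pi|^2dz^2 .
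\]
Choose $b$ with $0\le\Pi\le b$. For small $\delta$ we have $B_1\ge0$, $B_2\le2bB_1$ and $2b\delta\le1$. Hence $\eta_\delta B_1-s(1-s)B_2\ge0$.

On $z\ge\delta$ we have $h^\delta=h$. On $-a/2\le z\le-\delta$ we have $h^\delta-h=O(\delta)$ in $C^2$. Interpolating between $h^\delta$ and $h$ with a fixed cutoff on $[-a/2,-a/4]$ completes the construction.
\end{proof}

\subsection{From Extrinsic Concentration to Intrinsic Isoperimetry}
For a Borel set $A\subset\dOm$, let $\sigma^+(A)$ be its Minkowski boundary measure in the \emph{intrinsic} metric of $\dOm$. Let $I(v)=\inf\{\sigma^+(A):\sigma(A)=v\}$, and let $Q_t=e^{t\Delta^\tau}$. The manifold $\dOm$ is closed and connected, with nonnegative Ricci curvature. We use the following known facts.
\begin{enumerate}
\item[(a)] The profile $I$ is concave on $(0,1)$ and symmetric about $1/2$, see \cite{M1} and the references there. So $I$ is nondecreasing on $(0,1/2]$, and Cheeger's inequality reads $C_\dOm\le I(1/2)^{-2}$.
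\item[(b)] If $I(v)\ge k\,v\sqrt{\log(1/v)}$ on $(0,1/2]$, then $L_\dOm\lesssim k^{-2}$, see \cite{L1,M2}.
\item[(c)] For all $A$ and $t$, $\|\1_A-Q_t\1_A\|_{L^1(\sigma)}\le\sqrt{2t}\,\sigma^+(A)$, see \cite{L1,M1}.
\end{enumerate}
We also use Wang's Harnack inequality \cite{W}. On a complete manifold with $\Ric\ge-\kappa$, the heat semigroup $P_t=e^{t\Delta}$ satisfies, for bounded $f\ge0$,
\begin{equation}\label{eq:harnack}
(P_tf(x))^2\le P_t(f^2)(x')\,\exp\Big(\frac{\kappa\operatorname{dist}(x,x')^2}{1-e^{-2\kappa t}}\Big).
\end{equation}
If $2\kappa t\le1$, the exponent is at most $\operatorname{dist}(x,x')^2/t$.

For $w\in(0,1)$ let $R(w)$ be the least $R$ such that every Borel set $A\subset\dOm$ with $\sigma(A)\ge w$ satisfies
\[
\sigma\{y:\ d_\Om(y,A)\le R\}\ge1/2 .
\]
This is a concentration radius for the \emph{extrinsic} distance. On a single space, Ledoux \cite{L2} used Harnack's inequality to pass from concentration to isoperimetry. The cylinder lets us do this across two different metrics.

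\begin{proposition}\label{prop:collar}
There is a numerical constant $v_0\in(0,1/16]$ such that
\[
I(v)\gtrsim\frac{v\log(1/v)}{R(v^2)}\qquad\text{for all }v\in(0,v_0].
\]
\end{proposition}

\begin{proof}
Let $\sigma(A)=v\le1/16$ and $R=R(v^2)$. We may assume that $p=\sigma^+(A)$ is finite. It is positive because $\dOm$ is connected.

\smallskip
\emph{Step 1: heat flow on the boundary.} Put $\phi(t)=\sigma(\1_AQ_t\1_A)/v$. Then $\|\1_A-Q_t\1_A\|_{L^1(\sigma)}=2v(1-\phi(t))$. So (c) gives $\phi(t_0)\ge1/2$ for $t_0=v^2/(2p^2)$.

By the spectral theorem, $\phi$ is the Laplace transform of a probability measure. Jensen's inequality gives $\phi(nt_0)\ge2^{-n}$ for every real $n\ge1$. Choose
\begin{equation}\label{eq:t}
n=\frac{\log(1/v)}{4\log2}\ge1,\qquad t=nt_0=\frac{v^2\log(1/v)}{8p^2\log2},
\end{equation}
so that $\phi(t)\ge v^{1/4}$. The closed set $A'=\{Q_t\1_A\ge v^{1/4}/2\}$ satisfies
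\[
v^{5/4}\le\sigma(\1_AQ_t\1_A)\le\sigma(A')+v^{5/4}/2 .
\]
Hence $\sigma(A')\ge v^2$. By the definition of $R$, the set $B=\{y'\in\dOm:d_\Om(y',A')\le R\}$ has $\sigma(B)\ge1/2$.

\smallskip
\emph{Step 2: heat flow on the cylinder.} Fix $\delta\le\sqrt t$ so small that $2\kappa_\delta t\le1$ and $g_\delta\le4g$. Let $P_t$ be the heat semigroup of $(X,g_\delta)$, and let $f$ be the indicator of $A\times[\sqrt t,3\sqrt t]$.

The semigroup $P_t$ dominates the Dirichlet semigroup of $\dOm\times(\sqrt t,3\sqrt t)$, where the metric is a product. Therefore
\begin{equation}\label{eq:stay}
P_tf(y,2\sqrt t)\ge c_0\,Q_t\1_A(y)\ge c_0v^{1/4}/2\qquad\text{for }y\in A'.
\end{equation}
Here $c_0>0$ is the probability that the diffusion on $\R$ with generator $d^2/dz^2$, started at $0$, stays in $(-1,1)$ up to time $1$.

\smallskip
\emph{Step 3: the shortcut through $\Om$.} Let $y'\in B$ and $z\in[\sqrt t,2\sqrt t]$. Choose $y\in A'$ with $d_\Om(y,y')\le R$. Go from $(y,2\sqrt t)$ down the cylinder, through $\Om$, and up again to $(y',z)$. This path has $g_\delta$-length at most $2(R+4\sqrt t)$. Since $f^2=f$, inequalities \eqref{eq:harnack} and \eqref{eq:stay} give
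\[
P_tf(y',z)\ge\frac{c_0^2}{4}\,v^{1/2}\exp\Big(-\frac{8R^2}{t}-128\Big).
\]
The set $B\times[\sqrt t,2\sqrt t]$ has volume at least $\sqrt t\,|\dOm|/2$. On the other hand,
\[
\int_XP_tf\le\int_Xf=2v\sqrt t\,|\dOm| .
\]
It follows that $e^{-8R^2/t}\lesssim v^{1/2}$. If $v\le v_0$ for a small numerical $v_0$, this implies $8R^2/t\ge\frac14\log(1/v)$. Inserting \eqref{eq:t} gives $p\gtrsim v\log(1/v)/R$.
\end{proof}

\begin{proposition}\label{prop:main}
Under \eqref{H}, $C_\dOm\lesssim C_\Om$ and $L_\dOm\lesssim L_\Om$.
\end{proposition}

\begin{proof}
We first estimate $R(w)$. Let $\sigma(A)\ge w$ and $F=d_\Om(\cdot,A)$. By Markov's inequality and \eqref{eq:K1}, on a set of $\sigma$-measure at least $1/2$ we have
\begin{equation}\label{eq:median}
F\le2\sigma(F)\le2\mu(F)+14\sqrt{C_\Om}.
\end{equation}
Since $F=0$ on $A$, \eqref{eq:K1} also gives
\[
w\,\mu(F)\le\sigma(|F-\mu(F)|)\le8\sqrt{C_\Om}.
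\]
Thus $R(w)\le30\sqrt{C_\Om}/w$. By (a) and Proposition~\ref{prop:collar},
\[
C_\dOm^{-1/2}\ge I(1/2)\ge I(v_0)\gtrsim C_\Om^{-1/2}.
\]

For the second claim, apply the first inequality in \eqref{eq:K1} to $e^{-t(F-\mu(F))}$ with $t>0$, and use \eqref{eq:herbst} for $\mu$:
\[
w\,e^{t\mu(F)}\le\sigma\big(e^{-t(F-\mu(F))}\big)\le\big(1+7t\sqrt{C_\Om}\big)e^{L_\Om t^2/2}.
\]
Taking logarithms and optimising in $t$ gives
\[
\mu(F)\le7\sqrt{C_\Om}+\sqrt{2L_\Om\log(1/w)} .
\]
Since $2C_\Om\le L_\Om$, \eqref{eq:median} yields $R(w)\lesssim\sqrt{L_\Om\log(e/w)}$. Proposition~\ref{prop:collar} now gives
\[
I(v)\gtrsim L_\Om^{-1/2}\,v\sqrt{\log(1/v)}
\]
for $v\le v_0$. By (a), $I(v)\ge I(v_0)$ on $[v_0,1/2]$, so this bound holds on all of $(0,1/2]$. Fact (b) completes the proof.
\end{proof}

\end{document}
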